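\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newcommand{\load}{\operatorname{load}}

\begin{document}

\title{A Constant-Factor Approximation Algorithm for Weighted Patrol Scheduling with Any Number of Robots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give the first constant-factor approximation algorithm for the \emph{multi-robot patrol scheduling problem}. Given $n$ weighted sites in a metric space and $k$ robots, the problem is to route the robots forever so as to minimize the largest weighted time for which a site goes unvisited. The algorithm is deterministic, $k$ is part of the input, and no additional robots are used. The best previous guarantee was $O(k\log(\omega_{\max}/\omega_{\min}))$, where $\omega$ denotes the weights. One step parallels the technique of An, Kleinberg, and Shmoys, who obtain a bottleneck guarantee by cutting a circuit into contiguous pieces and choosing a transversal. To remove the dependence on $k$, we show that a set of well-separated sites either ties down one robot per site or contains many groups in which a robot can be saved by a relay.
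\end{abstract}

\section{Introduction}

This paper concerns the \emph{multi-robot patrol scheduling problem}, in which $k$ robots of unit speed move forever among $n$ sites in a metric space. The \emph{latency} of a site is the longest time for which it is left unvisited. Each site $v$ has a weight $\omega_v$, and the objective is of bottleneck type: we minimize the maximum of weight times latency. With one robot and equal weights, this is the traveling salesman problem. The guarantees known for the general problem deteriorate with both the number of robots and the spread of the weights, and it has been open whether a constant is achievable. We show that it is.

For one robot, Alamdari, Fata, and Smith~\cite{AFS} gave guarantees of $O(\log n)$ and $O(\log(\omega_{\max}/\omega_{\min}))$. G\k{a}sieniec et al.~\cite{G} obtained the same bounds under the name of continuous bamboo garden trimming. For many robots and equal weights, a constant factor follows from min-max tree cover, and Afshani et al.~\cite{A22} showed that cyclic solutions are within a factor of two of optimal. For many robots and arbitrary weights, Afshani et al.~\cite{A20} gave an $O(k^2\log(\omega_{\max}/\omega_{\min}))$-approximation algorithm, and Chen, Hung, and Klasing~\cite{CHK} reduced $k^2$ to $k$.

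Similar questions arise in inventory routing, where tours leave from a single depot. Bosman et al.~\cite{B} gave logarithmic guarantees for the average and the maximum daily tour length when each client has a fixed turnover time. Bosman and Olver~\cite{BO} gave a doubly logarithmic guarantee for total cost over a finite horizon.

A bound on total cost does not by itself control a bottleneck. For the asymmetric traveling salesman problem, An, Kleinberg, and Shmoys~\cite{AKS} overcame this in two steps. They controlled the number of visits to each vertex by a circulation with vertex capacities. They then cut the resulting circuit into contiguous pieces and applied Hall's theorem. Both steps have analogues in our solution to the case of a single depot. Vertex capacities on a family of acyclic flows space out the visits to each site, and a transversal assigns pieces to robots and days.

The main difficulty lies in passing from one depot to many without exceeding $k$ robots. It is natural to choose depots greedily in order of urgency, as in the weighted $k$-center algorithm of Plesn\'{\i}k~\cite{P}. Afshani et al.~\cite{A20} do so, and bound the number of depots by using a separation that grows with $k$. With constant separation, two obstacles appear. First, robots can relieve one another along a chain of depots, so a depot need not account for a whole robot. We show that whenever such chains invalidate our lower bound, the algorithm can itself save robots by relays. Second, the work around one depot may have to be shared with robots that belong to others. We distribute this work by a second transversal, and show that any violation of Hall's condition certifies that enough spare robots exist.

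Section~\ref{s:pre} fixes notation and states the results we use. Section~\ref{s:one} treats a single depot, and Section~\ref{s:alg} gives the algorithm for the general problem. Section~\ref{s:open} lists open questions. The acyclic flows are constructed in Appendix~\ref{app}.

\section{Preliminaries}\label{s:pre}

Let $(V,d)$ be the metric space of sites. Distances and weights are positive rationals. Let $X$ be the space obtained by joining every two sites $u,v$ by a segment of length $d(u,v)$, with its shortest-path metric, also written $d$. A \emph{schedule} gives each robot a trajectory $[0,\infty)\to X$ of speed at most one. Robots may wait and may start anywhere. The output of our algorithm is a description of polynomial size from which the position of any robot at any time can be computed in polynomial time.

We may assume $k<n$. The optimum then lies between $\omega_{\min}d_{\min}$ and $\omega_{\max}nd_{\max}$, so we can try all relevant powers of two as a guess $B$. The \emph{deadline} $L_v$ is the least power of two that is at least $B/\omega_v$, and $p_v:=1/L_v$. The guess is \emph{feasible} if some schedule for $k$ robots visits each $v$ in every closed time interval of length $L_v$. Every guess above the optimum is feasible. We fix a linear order $\prec$ on $V$ by nondecreasing deadline. Applied to sites, the words \emph{earlier} and \emph{later} refer to this order.

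\begin{definition}
A group of robots \emph{serves} $A\subseteq V$ if they move at speed $O(1)$ and visit each $v\in A$ in every time interval of length $O(L_v)$.
\end{definition}

All hidden constants are absolute. Slowing down time restores unit speed. It therefore suffices to construct, for every guess, a group of robots that serves $V$ and has size at most $k$ whenever the guess is feasible.

For a root $r$ and a set of sites $A$, let $\load(r,A)$ be the value of the following linear program on the complete graph:
\begin{equation}\label{e:lp}
\min\Big\{\sum_e d(e)y_e \;:\; y\ge0,\ \ y(\delta(S))\ge p_v \text{ whenever } v\in S\cap A,\ r\notin S\Big\}.
\end{equation}
It is monotone in $A$ and computable in polynomial time.

The next theorem is due to Bang-Jensen, Frank, and Jackson~\cite{BFJ}. Its weighted polynomial-time form is due to Post and Swamy~\cite{PS}.

\begin{theorem}\label{t:pack}
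Let a digraph with root $r$ have nonnegative rational arc capacities, with in-capacity at least out-capacity at every other vertex. In polynomial time one can find weighted arborescences rooted at $r$, not necessarily spanning, that together respect the capacities and contain each $v\ne r$ with total weight at least the value of a minimum $r$--$v$ cut.
\end{theorem}

We also use the orienteering algorithm of Blum et al.~\cite{Bl}, with its constant weakened to allow for rounding the prizes.

\begin{theorem}\label{t:or}
Given a finite metric, nonnegative prizes, a start vertex, and a length bound, one can find in polynomial time a path from the start vertex that obeys the bound and collects at least $1/5$ of the maximum possible prize.
\end{theorem}

\section{Algorithm for a Single Depot}\label{s:one}

This section rounds \eqref{e:lp} into short daily tours. Days are numbered from $0$. A \emph{dyadic interval} is a set of days of the form $[i2^j,(i+1)2^j)$. We begin with the transversal lemma that turns an average into a bottleneck. Its choice of intervals is a Calder\'on--Zygmund stopping-time argument.

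\begin{lemma}\label{l:hall}
Let $T$ and $T_v\le T$ $(v\in A)$ be powers of two. Suppose that tours from $r$ on days $0,\dots,T-1$ have average length at most $a$ and visit each $v$ in every dyadic interval of length $T_v$. For any integer $m\ge1$, the same visiting condition can be met by at most $3m$ paths per day, each of length at most $4a/m$. The paths can be found in time polynomial in $m$ and the size of the tours.
\end{lemma}

\begin{proof}
For $j=0,\dots,\log_2T$ we build a family $\mathcal P_j$ of paths, called pieces. Each piece has a dyadic \emph{window} in $[0,2^j)$, and the following will hold.
\begin{enumerate}
\item[(i)] There are at most $2m2^j$ pieces.
\item[(ii)] For each dyadic $I\subseteq[0,2^j)$, at most $3m|I|$ pieces have their window in $I$.
\item[(iii)] If moreover $|I|=T_v$, one of these pieces contains $v$.
\end{enumerate}
Choose a dyadic interval of length $2^j$ whose tours cost at most $a2^j$ in total, and translate it to $[0,2^j)$. Call a dyadic subinterval $J$ \emph{heavy} if it is maximal among those of cost more than $2a|J|$. Heavy intervals are proper and disjoint, and their total length is at most $2^{j-1}$. By maximality, each costs at most $4a|J|$. The heavy intervals and the remaining single days partition $[0,2^j)$ into \emph{blocks}.

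For each block $J$, concatenate its tours and cut the vertex sequence into $m|J|$ contiguous, possibly empty, pieces of length at most $4a/m$. These pieces have window $J$. If $J$ is heavy, also add a copy of $\mathcal P_{\log_2|J|}$ translated to $J$.

There are at most $m2^j+2m2^{j-1}$ pieces, which gives (i). If $I$ lies strictly inside a heavy interval, (ii) and (iii) follow by induction. Otherwise $I$ is a union of blocks. Then (iii) follows from the hypothesis, and (ii) holds because the blocks contribute $m|I|$ pieces and the copies at most $2m|I|$.

Give every day $3m$ slots. The union of the windows of any set of pieces in $\mathcal P_{\log_2T}$ is a disjoint union of maximal windows, so by (ii) it contains at least as many slots as there are pieces. By Hall's theorem~\cite{H}, the pieces can be matched to distinct slots in their windows. Property (iii) completes the proof.
\end{proof}

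The tours come from the following decomposition. Here $r\notin A$ is placed before all of $A$, and $\rho_w$ is the distance from $w$ to the nearest earlier point of $A\cup\{r\}$.

\begin{lemma}\label{l:flow}
In any finite metric space one can compute in polynomial time, for each $w\in A$, an earlier \emph{parent} in $A\cup\{r\}$ and a radius $0\le\sigma_w\le\rho_w/6$, such that $w$ is of one of two kinds:
\begin{itemize}
\item \emph{direct}: $\sigma_w=\rho_w/6$, and the parent is at distance $\rho_w$;
\item a \emph{rider} of its parent $u\in A$: here $d(u,w)\le\frac32\sigma_u$.
\end{itemize}
One also obtains, for each $u\in A$, a weighted family $f_u$ of paths from $u$ through riders of $u$. These paths respect a common linear order, and have total weight exactly $p_w$ at each rider $w$. Writing $d(f_u)$ for their weighted length,
\[\sum_{w\in A}p_w\sigma_w+\sum_{u\in A}d(f_u)=O(\load(r,A)).\]
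\end{lemma}

The proof is in Appendix~\ref{app}.

\begin{theorem}\label{t:one}
Let $m\ge1$ be an integer, and let $\tau\le\min_{v\in A}L_v$ be a power of two. If $\load(r,A)=O(m)$ and $d(r,v)=O(\tau)$ for all $v\in A$, then $m$ robots can serve $A$ while traveling only between points of $A\cup\{r\}$. Their itineraries can be found in time polynomial in $m$ and the input size.
\end{theorem}

\begin{proof}
A day lasts $\tau$ time units, and all robots return to $r$ daily, so we may assume $r\notin A$. Let $T_v=L_v/\tau$, and let $T$ be the least power of two with $T\ge n$. The schedule has period $T$ days. Sites with $T_v>T$ are visited by round trips on distinct days, and we remove them from $A$. Apply Lemma~\ref{l:flow} to the rest.

Regard $T\tau f_u$ as a flow in an acyclic network from $u$ to an artificial sink. As in~\cite{AKS}, split each rider $w$ into an arc. We give this arc lower and upper bound $T/T_w$. By flow integrality there is an integral flow $g$ of no greater cost. Applying integrality to $g/2$, we can write $g$ as the sum of two integral flows that lie between $\lfloor g/2\rfloor$ and $\lceil g/2\rceil$ on every arc. Assign these to the two halves of $[0,T)$, and recurse down to intervals of length $T_u$. Since $T_w\ge T_u$, each rider $w$ carries exactly one unit of flow in every dyadic interval of length $T_w$.

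Now process the sites in order, so that each $w$ is visited exactly once in every dyadic interval of length $T_w$. In each such interval, a direct site is joined to its parent on one of the days when the parent is visited. The flow of $u$ assigned to an interval of length $T_u$ is traversed on the day when $u$ is visited. By acyclicity, its support is reachable from $u$. Thus each day's edges form a connected graph containing $r$. Doubling them gives tours of average length $O(\tau\load(r,A))=O(m\tau)$.

Apply Lemma~\ref{l:hall}, and give each robot three pieces per day. Including the trips to and from $r$, a robot travels $O(\tau)$ per day.
\end{proof}

\section{Algorithm for the General Case}\label{s:alg}

This section chooses the depots, shows how to save robots among them, bounds their loads, and then assembles the algorithm.

Let $c=10^8$. Scan the sites in order, and make $v$ a \emph{center} unless an earlier center $b$ has $d(b,v)\le cL_b$. In that case set $b(v)=b$; for a center set $b(v)=v$. Let $U$ be the set of centers. Then
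\begin{equation}\label{e:net}
d(u,v)>cL_u\qquad\text{for all centers }u\prec v.
\end{equation}

A center $u$ is \emph{attended} if every time interval of length $2L_u$ has a subinterval of length $\Omega(L_u)$ during which one robot waits at $u$. A set $Y\subseteq U$ with $|Y|\ge2$ is \emph{dense} if it has a tour of length $\ell$ such that
\[\ell+\max_{u\in Y}L_u=O\Big(\sum_{u\in Y}L_u-\max_{u\in Y}L_u\Big).\]

\begin{lemma}\label{l:relay}
All centers of a dense set $Y$ can be attended by $|Y|-1$ robots of speed $O(1)$.
\end{lemma}

\begin{proof}
Let $M=\max_YL_u$, $S=\sum_YL_u-M$, $P=\min\{M,S\}$, and $\mu_u=\min\{L_u,P\}$. Then $\sum_Y\mu_u=S+P$, and density gives $\mu_u=\Omega(L_u)$.

Consider the cyclic itinerary that follows the tour, waits $P-\frac34\mu_u$ at each $u$, and spends $(3S-P)/4\ge S/2$ in travel. Its speed is $O(1)$ and its duration is $(|Y|-1)P$. Let the robots follow it at intervals of $P$. At $u$, waiting periods of length at least $\mu_u/4$ alternate with absences of length $\frac34\mu_u$.
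\end{proof}

We now classify the centers. This is done twice, for $\theta=2$ and $\theta=c$, with \emph{scales} $s_u:=\theta L_u$. For each center $v$, apply Theorem~\ref{t:or} with start $v$, length bound $1000s_v$, and prize $s_u$ at every earlier center $u$. Call $v$ \emph{bad} if the path found has prize at least $s_v/500$, and \emph{good} otherwise. Thus, if $v$ is good,
\begin{equation}\label{e:good}
\text{every path from $v$ of length at most $1000s_v$ has prize below $s_v/100$.}
\end{equation}
Let $\beta_0$ and $\beta$ be the numbers of bad centers for $\theta=2$ and $\theta=c$, respectively.

\begin{lemma}\label{l:dense}
At least $\beta_0+\beta/8$ disjoint dense sets can be found in polynomial time.
\end{lemma}

\begin{proof}
It suffices to find $\beta/4$ disjoint dense sets and, separately, $2\beta_0$ disjoint dense sets.

Fix $\theta$. Call centers $u\prec v$ a \emph{close pair} if $d(u,v)\le4000s_v$ and $s_v\le10^4s_u$. A close pair is dense. Take a maximal matching of close pairs, of size $h$, and let $W$ be the set of unmatched bad centers.

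For $v\in W$, let $Y_v$ consist of $v$ and a minimal set of centers on its path with prize at least $s_v/500$. The scales in $Y_v$ sum to at most $3s_v$. Let $Y_v'$ be $Y_v$ minus all $Y_u$ with $u\in W$, $u\prec v$. These sets are disjoint, and $v\in Y_v'$.

Fix $u\in W$, and list $u$ followed by the later $v\in W$ with $Y_v\cap Y_u\neq\emptyset$. Any two listed centers are within $4000$ times the larger of their scales, and they are not a close pair. Hence successive scales grow by a factor of more than $10^4$, and the sum of $s_u/s_v$ over these $v$ is at most $1/9999$. Summing over $u$, we see that the prize removed from $Y_v$, divided by $s_v$, is at most $3/9999$ on average over $v\in W$. So for at least half of $W$, the set $Y_v'\setminus\{v\}$ retains prize at least $s_v/1000$. For these $v$, the set $Y_v'$ is dense, as it has a tour of length at most $2000s_v$.

For $\theta=c$, this gives $\max\{h,(\beta-2h)/2\}\ge\beta/4$ sets.

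For $\theta=2$, there are no close pairs, by \eqref{e:net}. Hence $|W|=\beta_0$, and every member of $Y_v\setminus\{v\}$ has scale below $e:=s_v/10^4$. A set of such centers with prize at least $10e$ splits greedily into four parts of prize at least $1.5e$. Each part has prize at least $e/2$ without its largest member, and is therefore dense. This gives $2\beta_0$ sets.
\end{proof}

Next we show that contracting neighborhoods of good centers distorts distances only mildly. Let $\mathcal C$ be a family of closed sets $C_u\subseteq X$, indexed by some of the good centers, with each $C_u$ within distance $5s_u$ of $u$. A \emph{chain} from $x$ to $y$ is a sequence $x=y_0,x_1,y_1,\dots,x_q,y_q,x_{q+1}=y$ with $x_i,y_i\in C_{u_i}$ for distinct indices $u_1,\dots,u_q$. Its cost is $\sum_{i=0}^qd(y_i,x_{i+1})$. The least cost, $d_{\mathcal C}(x,y)$, is the distance after each set has been contracted to a point.

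\begin{lemma}\label{l:geo}
Consider a chain of cost $\delta$ from $x$ to $y$.
\begin{enumerate}
\item[(a)] If $v$ is good, all $u_i\prec v$, $d(v,x)\le5s_v$, and $\delta\le4s_v$, then $d(x,y)\le1.1\delta+s_v/5$.
\item[(b)] If $d(x,C_u)\ge s_u/2$ for all $C_u\in\mathcal C$, then $d(x,y)\le100\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $q\ge1$. Let $S=\sum_is_{u_i}$ and $s^*=\max_is_{u_i}$. Both $d(x,y)$ and the length $\ell$ of the path $u_1,\dots,u_q$ are at most $\delta+10S$.

Repeatedly select the latest remaining center $u$ of this path, and discard the remaining centers within distance $1000s_u$ of it along the path. By \eqref{e:good}, applied in both directions, the discarded scales sum to at most $0.02s_u$. If only one center is selected, then $S\le2s^*$. Otherwise, consecutive selected centers $u,u'$ are at least $500(s_u+s_{u'})$ apart along the path. Then $S\le1.02\ell/500\le\ell/400$, so $S\le\delta/390$. In both cases,
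\begin{equation}\label{e:chain}
d(x,y)\le1.1\delta+20s^*.
\end{equation}

For (a), suppose that $i$ is the first index with $s_{u_i}\ge s_v/100$. Applying \eqref{e:chain} up to $x_i$ gives $d(v,u_i)\le15s_v$, contrary to \eqref{e:good}. So $s^*<s_v/100$, and (a) follows.

For (b), let $u_i$ be the latest index. If $\delta<s^*/4$, apply (a) with $v=u_i$ to the reversed chain from $x_i$ to $x$. This gives $d(x,x_i)<s^*/2$, a contradiction. So $s^*\le4\delta$, and (b) follows.
\end{proof}

Let $G$ be the set of good centers. For $u\in G$ in order, let $\phi_u(x)$ be the distance from $u$ to $x$ after contracting all the earlier sets $E_{u'}$, and define
\[I_u=\{x\in X:\phi_u(x)\le s_u\},\qquad E_u=\{x\in X:\phi_u(x)\le4s_u\}.\]
By induction and Lemma~\ref{l:geo}(a), the sets $\{\phi_u\le s_u/2\}$, $I_u$, and $E_u$ lie within distance $s_u$, $2s_u$, and $5s_u$ of $u$, respectively. Each $\phi_u$ is $1$-Lipschitz and is constant on every earlier $E_{u'}$. In particular,
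\begin{equation}\label{e:nest}
E_u\subseteq I_w\quad\text{or}\quad E_u\cap I_w=\emptyset\qquad\text{for good }u\prec w.
\end{equation}
The values of $\phi_u$ at sites are easy to compute. Contracting $E_u$ replaces the current distance between $x$ and $y$ by its minimum with $(\phi_u(x)-4s_u)^++(\phi_u(y)-4s_u)^+$.

From now on $\theta=c$ unless stated otherwise. Let $z=k-|G|$. For $N\subseteq G$, define
\[F(N)=\{v\in V:\text{ every good $u\preceq v$ with $v\in I_u$ belongs to }N\}.\]
These are the sites that no good center outside $N$ will be allowed to handle. The following lemma is our lower bound on $k$.

\begin{lemma}\label{l:lb}
Suppose that the guess is feasible. Then $z\ge0$ and $z\ge\beta-\beta_0$. Moreover, for every $N\subseteq G$, the set $F(N)$ can be served by $O(z+\beta+|N|)$ robots.
\end{lemma}

\begin{proof}
We contract regions one by one, removing the robots that each region always contains. For multisets of equal size in a metric space we use the bottleneck distance, which is the minimum over bijections of the largest displacement.

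\begin{claim}\label{c:tok}
If a multiset $M(t)$ is $1$-Lipschitz in $t$ and always contains the point $o$, then it remains $1$-Lipschitz when one copy of $o$ is removed at all times.
\end{claim}

\begin{proof}
Fix $t_0$, and let $|t-t_0|$ be smaller than every positive distance from $o$ to a point of $M(t_0)$. An optimal bijection matches a copy of $o$ in $M(t)$ to a copy of $o$ in $M(t_0)$, and we delete this pair. Thus the Lipschitz inequality holds between each $t_0$ and all nearby $t$. By compactness of intervals it holds globally.
\end{proof}

Fix a feasible schedule and a set $G'\subseteq G$. Initially the \emph{tokens} are the positions of the robots. Process $u\in G'$ in order, with a set $C_u=\{\phi_u\le a_us_u\}$, where $a_u\in\{\frac12,2\}$ is specified below. Let $n_u$ be the minimum over time of the number of tokens in $C_u$. Contract $C_u$ and remove $n_u$ tokens from it.

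By Claim~\ref{c:tok}, the tokens remain $1$-Lipschitz in the contracted space. Whenever a robot is at a site outside the contracted sets, a token is there too. Just before $u$ is processed, $\phi_u$ is well defined and $1$-Lipschitz on the contracted space. If $u$ lies in no earlier $C_{u'}$, a token visits it in every interval of length $L_u\le s_u/2$, and hence $n_u\ge1$.

First take $G'=G$ and all $a_u=\frac12$, for either value of $\theta$. By \eqref{e:net}, no center lies in an earlier $C_{u'}$. So there are at most $k$ good centers. For $\theta=c$ this says $z\ge0$. For $\theta=2$ it says $|U|-\beta_0\le k$, that is, $z\ge\beta-\beta_0$.

Now let $G'=G\setminus N$. Put each $v\in F(N)$ into $F_u$, where $u$ is the first member of $G'$ with $v\in I_u$, or into $F_\infty$ if there is none. The symbol $\infty$ is later than every center. Note that $v\prec u$ for $v\in F_u$, and that $b(v)\in U\setminus G'$. For $u\in G'$, let $u^+$ be the first later $w\in G'$ with $E_u\subseteq I_w$, or $\infty$ if there is none. By \eqref{e:nest},
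\begin{equation}\label{e:par}
w\succ u\text{ and }F_w\cap E_u\ne\emptyset\quad\Longrightarrow\quad w=u^+.
\end{equation}

At most $2|U\setminus G'|$ centers $u\in G'$ have $F_u\ne\emptyset$. To see this, fix $b\in U\setminus G'$, and let $u$ be the first center for which $F_u$ contains a site $v$ with $b(v)=b$. Since $s_b\le s_u$, all sites $v'$ with $b(v')=b$ lie in $E_u$. By \eqref{e:par}, they occur only in $F_u$ and $F_{u^+}$.

The pairs $uu^+$ form a tree on $G'\cup\{\infty\}$. Color it properly with two colors and fix one color. Call $u$ \emph{active} if it has this color and $F_u\ne\emptyset$. Run the process with $a_u=2$ for active centers and $a_u=\frac12$ for the others. Let $n_\infty$ be the number of tokens left at the end.

We claim that $n_w$ robots can serve $F_w$ for each active $w$. Let $u\prec w$ be in $G'$. The set $F_w$ avoids $I_u$, and by \eqref{e:par} it avoids $E_u$ if $u$ is active. In both cases $d(F_w,C_u)\ge s_u/2$. Consider the tokens just before $w$ is processed. By Lemma~\ref{l:geo}(b), distances within $F_w$ have at that stage shrunk by a factor of at most $100$.

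Take a time interval of length $L_w$ that begins when only $n_w$ tokens are in $C_w$. For $w=\infty$, take any interval of length $\max_vL_v$. For each $v\in F_w$, divide the interval into parts of length $L_v$ and select a visit to $v$ in each part. Composing optimal bijections between the initial time and the successive selected times gives each token a trajectory. A token that starts outside $C_w$ cannot reach $I_w$ in time $L_w$. Thus $n_w$ tokens make all the selected visits, and $n_w$ robots of speed $100$ can imitate them. Repeating the interval forward and backward proves the claim.

It remains to count. An active $C_u$ contains at most one later good center. Indeed, if it contained $v\prec v'$, then \eqref{e:good} would give $s_u<s_v/100$, and so $d(v,v')\le10s_u<s_v$, contrary to \eqref{e:net}. So if $j$ centers are active, at least $|G'|-2j$ inactive centers have $n_u\ge1$. The active $n_w$ therefore sum to at most $k-|G'|+2j$. Over both colors, we use at most
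\[2(k-|G'|)+4|U\setminus G'|=2(z+|N|)+4(\beta+|N|)\]
robots.
\end{proof}

We now distribute the sites among the centers. A site $v\notin F(\emptyset)$ is put into $A_u$, where $u$ is the first good center with $v\in I_u$. Then $u\preceq v$ and $d(u,v)\le2s_u$. The sites of $F(\emptyset)$ will go to the bad centers.

\begin{lemma}\label{l:load}
One can compute in polynomial time sets $A_u$, $u\in U\setminus G$, that cover $F(\emptyset)$ and satisfy $L_v\ge L_u$ and $d(u,v)=O(L_u)$ for $v\in A_u$. There is an absolute constant $\kappa$ such that, if the guess is feasible,
\begin{align}
\sum_{u\in N}\load(u,A_u\cap F(N))&\le\kappa(z+\beta+|N|)\qquad\text{for all }N\subseteq G,\label{e:goodload}\\
\sum_{u\in U\setminus G}\load(u,A_u)&\le\kappa(z+\beta).\label{e:badload}
\end{align}
\end{lemma}

\begin{proof}
Both bounds use the same setting: a set $D$ of centers, a set $A$ of sites that $m$ robots can serve, and a map $h:A\to D$ with $h(v)\preceq v$ and $d(v,h(v))\le2s_{h(v)}$. We may assume $A\neq\emptyset$. The function $\Lambda(v)=\min_{u\in D}(s_u+d(u,v))$ is $1$-Lipschitz, and $\Lambda(v)\le3s_{h(v)}=O(L_v)$ on $A$.

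\emph{Pieces.} Slow the robots to unit speed. In a long interval of length $T$, select finitely many visits, leaving gaps $O(L_v)$ at each $v$. Cut each robot's sequence of selected visits into contiguous pieces: a piece $Q$ that starts at site $v_Q$ at time $t$ takes all visits in $[t,t+\Lambda(v_Q)/4)$. These time intervals are disjoint for each robot, so $\sum_Q\Lambda(v_Q)=O(mT)$.

For $v\in Q$ we have $\frac34\Lambda(v_Q)\le\Lambda(v)\le\frac54\Lambda(v_Q)$. The duration and length of $Q$ are thus at most $\Lambda(v)/3$, and $v$ lies in $\Omega(T/L_v)$ pieces. Give all pieces a suitable weight $\gamma=\Theta(1/T)$. Then every $v$ is covered with weight at least $p_v$, and $\gamma\sum_Q\Lambda(v_Q)=O(m)$.

\emph{Anchors.} List $D$ in farthest-first order~\cite{Go}. Let $\lambda_x$ be the distance from $x$ to its predecessors in this list, with $\lambda_x=\infty$ for the first. For any $t>0$, every point of $D$ is within $t$ of some $x$ with $\lambda_x\ge t$, and the points with $\lambda_x>t$ are pairwise more than $t$ apart. So we can give each $v\in A$ an \emph{anchor} $x\in D$ with
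\[\lambda_x\ge\Lambda(v),\qquad d(v,x)\le2\Lambda(v),\qquad d(h(v),x)\le8s_{h(v)}.\]
Say that $v$ has \emph{type 1} if $\lambda_x>16s_{h(v)}$, and \emph{type 2} otherwise. For type 1, the anchor is determined by $h(v)$. An edge from $h(v)$ to $x$ of capacity $p_{h(v)}$ costs at most $8c$; we call it a \emph{link}.

\emph{Proof of \eqref{e:goodload}.} Take $D=N$ and $A=\bigcup_{u\in N}A_u\cap F(N)$, with $h(v)=u$ on $A_u$. Lemma~\ref{l:lb} gives $m=O(z+\beta+|N|)$. By \eqref{e:nest}, each $E_u$ meets at most one $A_w$ with $w\succ u$ good. A piece that meets $A_u$ has length at most $s_u$ and so lies in $E_u$. Hence a piece meets at most two of these sets.

To solve \eqref{e:lp} for $u$, take each piece that meets $A_u$, together with an edge from one of its sites in $A_u$ to that site's anchor, all with weight $\gamma$. Add one link from $u$ to each anchor used. This is feasible: a set $S$ that contains $v\in A_u\cap F(N)$ and avoids $u$ is crossed either by a link, or by every extended piece through $v$. Apart from links, the total cost is $O(m)$.

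Type 1 contributes at most one link per center. Suppose that $u_1\prec u_2\prec\cdots$ have type 2 links to the same anchor $x$. Then $d(u_1,u_2)\le16s_{u_2}$, so \eqref{e:good} gives $s_{u_2}>100s_{u_1}>4\lambda_x$. All sites with anchor $x$ are within $2\lambda_x$ of $x$, and hence lie in $E_{u_2}$. The list therefore has at most three members. There are at most $4|N|$ links in all, and \eqref{e:goodload} follows.

\emph{Proof of \eqref{e:badload}.} Take $D=U\setminus G$, $A=F(\emptyset)$, and $h=b$, so that $m=O(z+\beta)$. Add an artificial root $r$ to $A$, with the metric
\[d^*(r,v)=\Lambda(v),\qquad d^*(v,w)=\min\{d(v,w),\Lambda(v)+\Lambda(w)\}.\]
Joining each piece to $r$ shows that the load in this metric is $O(m)$. The algorithm applies Lemma~\ref{l:flow} to $d^*$. Note that $\rho_w\le\Lambda(w)$.

We cut the tree of parents into clusters. First detach every direct $w$ with $\rho_w>\Lambda(w)/4$ from its parent. This includes all children of $r$, and $p_w\Lambda(w)\le24p_w\sigma_w$ for these sites. The riders of $u$ are within $\Lambda(u)/4$ of $u$, so $d^*=d$ on all remaining parent edges and on all paths of the $f_u$.

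Give the parent edge of a direct $w$ \emph{height} $\rho_w/\Lambda(w)$, and that of a rider of $u$ height $\sigma_u/\Lambda(u)$. Define depth by summing heights. For uniform $\xi\in[0,1)$, cut every edge whose half-open range of depths meets $\xi+\mathbb Z$. The rider edges of $u$ are cut simultaneously; in that event, keep the riders together under a duplicate of $u$.

The resulting components are the \emph{clusters}. The top $v$ of a cluster is its earliest site. Each edge is cut with probability equal to its height, so the expected sum of $p_v\Lambda(v)$ over all tops is $O(\sum_wp_w\sigma_w)=O(m)$. We choose the best of the $O(n)$ distinct outcomes. The length of an edge is at most twice its height times the value of $\Lambda$ at the parent, and heights along a downward path in a cluster sum to at most $2$. Hence $\Lambda\le e^4\Lambda(v)$ on the cluster, and the cluster lies within $O(\Lambda(v))$ of its top $v$.

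If $v$ has type 1, assign its cluster to $h(v)$. Among the type 2 tops $v$ with a common anchor $x$, let $u$ be the earliest of the centers $h(v)$, and assign all their clusters to $u$. These clusters are within $O(\lambda_x)$ of $x$, and $\lambda_x\le16s_u$. Let $A_u$ be the union of the clusters assigned to $u$. The conditions on distances and deadlines then hold, whether or not the guess is feasible.

To solve \eqref{e:lp} for these sets, link each center to the anchors of its clusters; at most $2\beta$ links are needed. Join each top $v$ to its anchor with capacity $p_v$. Within clusters, use the flows $f_u$, and the parent edge of each direct $w$ with capacity $p_w$. Requirements do not increase from parent to child, so this is feasible. Its total cost is $O(m+\beta)$.
\end{proof}

Theorem~\ref{t:one} and the preceding lemmas now combine as follows.

\begin{theorem}\label{t:main}
There is a deterministic polynomial-time $O(1)$-approximation algorithm for the multi-robot patrol scheduling problem, for arbitrary metrics, weights, and numbers of robots.
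\end{theorem}

\begin{proof}
Fix a guess, compute the sets $A_u$ for all $u\in U$, and let $K=64\kappa$. For $v\in A_u$, let
\[W_u(v)=\load(u,\{v'\in A_u:v'\preceq v\}).\]
Split $A_u$ into $A_u^0=\{v:W_u(v)\le K\}$ and $A_u^i=\{v:2^{i-1}K<W_u(v)\le2^iK\}$ for $i\ge1$.

Theorem~\ref{t:one}, with root $u$ and $\tau=L_u$, gives one itinerary that serves $A_u^0$. We assign it to $u$. For each nonempty $A_u^i$ with $i\ge1$, the theorem gives $2^{i-1}$ itineraries that together serve $A_u^i$. We call them \emph{tasks} and label them $(u,v)$, where $v$ is the first site of $A_u^i$. For any $v\in A_u$,
\begin{equation}\label{e:tasks}
\text{at most $2W_u(v)/K$ tasks have a label $(u,v')$ with $v'\preceq v$.}
\end{equation}
Each load is $O(n)$, so there are polynomially many tasks.

A task labeled $(u,v)$ with $u$ good may be assigned to any good center $w\preceq v$ with $v\in I_w$. Such a center has $w\succeq u$. The task therefore stays within $O(L_w)$ of $w$, and the sites it serves have deadlines at least $L_w$. Compute a maximum matching between tasks and good centers. Every unmatched task, including every task of a bad center, receives its own robot.

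Attend the dense sets of Lemma~\ref{l:dense} as in Lemma~\ref{l:relay}, and put one robot at every other center. A center $w$ has at most two itineraries. Divide time into intervals of length $2L_w$. All sites that these itineraries visit in one interval lie on a tour from $w$ of length $O(L_w)$. A robot makes this tour, at speed $O(1)$, during its waiting period in that interval. Each visit is shifted in time by at most $2L_w$, which is at most twice the deadline of the site served. Hence $V$ is served.

Suppose now that the guess is feasible. By \eqref{e:tasks} and \eqref{e:badload}, the bad centers have at most $(z+\beta)/32$ tasks. By the deficiency form of Hall's theorem, the number of unmatched tasks of good centers is $|Z|-|N|$, for some set $Z$ of such tasks with neighborhood $N\subseteq G$.

For each $u$ with a task in $Z$, let $(u,v)$ be its latest label in $Z$. Then $u\in N$. We claim that every $v'\in A_u$ with $v'\preceq v$ lies in $F(N)$. Let $w\preceq v'$ be good with $v'\in I_w$. Either $w=u$, or $w\succ u$ and $E_u\subseteq I_w$ by \eqref{e:nest}. In both cases $v\in I_w$ and $w\preceq v$, so $w\in N$, as claimed. Now \eqref{e:tasks} and \eqref{e:goodload} give $|Z|\le(z+\beta+|N|)/32$. Thus $|Z|-|N|\le(z+\beta)/32$.

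The total number of robots is at most
\[|G|+\beta-\Big(\beta_0+\frac\beta8\Big)+\frac{z+\beta}{16}
\le|G|+\frac{15}{16}(\beta-\beta_0)+\frac z{16}\le|G|+z=k,\]
where the second inequality uses Lemma~\ref{l:lb}.

The algorithm takes the smallest guess for which at most $k$ robots are used. This guess is at most twice the optimum. Slowing its schedule to unit speed gives weighted latency $O(B)$ at every site.
\end{proof}

\section{Open Problems and Discussion}\label{s:open}

The problem contains the metric traveling salesman problem, so it has no approximation scheme unless P=NP. Theorem~\ref{t:main} thus determines its approximability up to a constant factor. We have not tried to optimize this constant, and the one we obtain is very large.

Symmetry of the metric is used throughout, for instance when a tree is doubled and when a schedule is run backward. For one robot and equal weights, the asymmetric problem is the asymmetric traveling salesman problem, which has a constant-factor approximation algorithm~\cite{STV}.

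\begin{question}
Does weighted patrol scheduling admit a constant-factor approximation algorithm in asymmetric metrics?
\end{question}

The relays of Lemma~\ref{l:relay} and the tokens of Lemma~\ref{l:lb} both treat the robots as interchangeable.

\begin{question}
Is a constant factor possible when the robots have different speeds?
\end{question}

\appendix
\section*{Appendix}
\section{Construction of the acyclic flows}\label{app}

This appendix proves Lemma~\ref{l:flow}. Here $X$ is the space of segments on $A\cup\{r\}$, $|\cdot|$ denotes length in $X$, and $B(w,t)$ is the open ball of radius $t$ about $w$.

Bidirect an optimal solution of \eqref{e:lp} and apply Theorem~\ref{t:pack}. Doubling and shortcutting the arborescences gives simple paths $P_i$ on $A\cup\{r\}$ that end at $r$. They have weights $\gamma_i$ with $\sum_{i:v\in P_i}\gamma_i\ge p_v$ and $\sum_i\gamma_i|P_i|\le4\load(r,A)$.

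We first extract from each path a set that moves steadily away from $v$. The proof combines the charging argument for shallow-light trees~\cite{KRY} with Riesz's rising sun argument.

\begin{claim}\label{c:strand}
For each $i$ there is $H_i\subseteq X$ with $|H_i|\le2|P_i|$, and for each $v\in P_i\cap A$ there is a closed set $R_{iv}\subseteq H_i$ containing $v$, such that:
\begin{enumerate}
\item[(a)] $d(x,y)\le4|d(v,x)-d(v,y)|$ for $x,y\in R_{iv}$;
\item[(b)] for $t\le\rho_v$, the part of $R_{iv}$ within distance $t$ of $v$ has length at least $2t/3$;
\item[(c)] $|R_{iv}\cap B(w,t)|\le2t$ for all $w$ and $t$.
\end{enumerate}
\end{claim}

\begin{proof}
Process the sites of $P_i$ from latest to earliest. For $v$, consider the current path from $v$ forward to the first earlier vertex. If a vertex $x$ of this subpath is more than $2d(v,x)$ from $v$ along it, take the last such $x$ and replace the portion from $v$ to $x$ by one edge. This removes only sites already processed. Call the resulting subpath $Q_v$. A new edge is shorter than the decrease in length that it causes. So the union $H_i$ of all old and new edges has length at most $2|P_i|$.

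Parametrize $Q_v$ by arc length as $q(t)$. We have $t\le2d(v,q(t))$ at vertices. The same holds inside an edge, since a shortest path from $v$ enters the edge through an endpoint. The function $g(t)=d(v,q(t))-t/4$ is piecewise linear, with slopes $3/4$ and $-5/4$. Let $R_{iv}$ consist of the points $q(t)$ with $g(t)\ge g(t')$ for all $t'\le t$.

Between two such points, $d(v,\cdot)$ increases by at least a quarter of the arc length, which gives (a). Thus $d(v,\cdot)$ is injective on $R_{iv}$, and it has slope one on each interval of $R_{iv}$; this gives (c). When $Q_v$ first reaches distance $t\le\rho_v$ from $v$, we have $g\ge t/2$. The running maximum of $g$ grows only on $R_{iv}$, at rate $3/4$, which gives (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:flow}]
For each $u\in A$, choose weights $0\le\gamma_{iu}\le\gamma_i$ on the paths containing $u$, with sum $p_u$. Once $\sigma_u$ is defined, the \emph{strand} $S_{iu}$ is the part of $R_{iu}$ at distance at most $\sigma_u$ from $u$. It has weight $\gamma_{iu}$.

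Process the sites in order. The \emph{host} of $w$ is the latest $u\in A$ with $u\prec w$ and $d(u,w)\le\sigma_u+\rho_w/3$, if one exists. Since $\rho_w\le d(u,w)$, a host $u$ satisfies
\begin{equation}\label{e:host}
\rho_w\le d(u,w)\le\tfrac32\sigma_u,\qquad B(w,\rho_w/3)\subseteq B(u,2\sigma_u).
\end{equation}
Suppose that $w$ has a host $u$ whose strands within distance $\rho_w/3$ of $w$ weigh at least $p_w/12$. Then $w$ becomes a rider of $u$, and $2\sigma_w$ is the least distance for which this weight is reached. Otherwise $w$ is direct. In either case, the strands of the host that meet $B(w,2\sigma_w)$ weigh less than $p_w/12$.

We first bound $\Sigma:=\sum_wp_w\sigma_w$. Delete from each $S_{iu}$ all balls $B(w,2\sigma_w)$ with $w\succ u$. For fixed $i$, the remaining sets lie in $H_i$ and are disjoint up to finitely many points. Their total weighted length is therefore at most $8\load(r,A)$. Before the deletion it was at least $\frac23\Sigma$, by (b).

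Charge a deleted point $x\in S_{iu}$ to the first $w\succ u$ whose ball contains it. Then $d(u,w)\le\sigma_u+\rho_w/3$, so $w$ has a host $u'\succeq u$. If $u'\succ u$, then \eqref{e:host} puts $x$ in $B(u',2\sigma_{u'})$, contrary to the choice of $w$. So $w$ is charged only by strands of its host. By (c), its total charge is at most $(p_w/12)\cdot4\sigma_w$. Hence $\frac23\Sigma-\frac13\Sigma\le8\load(r,A)$.

It remains to construct $f_u$. For each rider $w$ of $u$, choose $0\le\alpha_{iw}\le\gamma_{iu}$ with $\sum_i\alpha_{iw}=p_w/12$, supported on strands within distance $2\sigma_w$ of $w$. Order the riders by distance from $u$, breaking ties by $\prec$. For each $i$ and $\xi\in[0,\gamma_{iu})$, form the path from $u$ through the riders with $\alpha_{iw}>\xi$, in this order. By (a), consecutive riders $w,w'$ satisfy
\[d(w,w')\le4\big(d(u,w')-d(u,w)\big)+10\sigma_w+10\sigma_{w'}.\]
By \eqref{e:host}, the path has length at most $6\sigma_u+20\sum_w\sigma_w$, where the sum is over its riders. Give it weight $12\,d\xi$. There are polynomially many distinct paths, each rider $w$ receives weight exactly $p_w$, and
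\[\sum_ud(f_u)\le72\Sigma+20\Sigma=O(\load(r,A)).\]
All sets above are unions of polynomially many intervals with rational endpoints of polynomial size, so the construction takes polynomial time.
\end{proof}

\end{document}
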